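\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\tb}{\overline{\theta}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{remark}{Remark}

\title{Adaptation to a patchy environment with nonlocal dispersion:\\
an elementary proof of the small mutation limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equilibria of a population structured by position and by a
phenotypic trait, with local and nonlocal dispersion in a possibly disconnected
habitat. L\'eculier and Mirrahimi proved that, for small mutations, these
equilibria are described by a constrained Hamilton-Jacobi equation whose
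Hamiltonian involves a principal eigenvalue. We give a short and self-contained
proof of their theorem. We first show that the density is comparable to its
integral in space, using only the maximum principle and the mean value inequality
for subharmonic functions. We then integrate the density against one fixed
eigenfunction, which reduces the passage to the limit to a vanishing viscosity
argument in one variable. The proof needs no Bernstein estimate, no Krylov-Safonov
theory and no perturbed test function.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model and motivations}

We study the balance between selection, mutation and migration in a habitat
$\Omega\subset\R$ made of finitely many patches. At equilibrium, the density
$n_\e(x,\theta)$ of individuals with position $x$ and trait $\theta$ solves
\begin{equation}\label{E}\tag{E}
\left\lbrace
\begin{aligned}
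&-\e^2\partial_{\theta\theta}n_\e-\partial_{xx}n_\e+Ln_\e
   =\big(R(x,\theta)-\rho_\e(x)\big)\,n_\e &&\text{in }\Omega\times\,]-A,A[,\\
&\rho_\e(x)=\int_{-A}^A n_\e(x,\theta)\,d\theta &&\text{in }\Omega,\\
&\partial_{\nu_x}n_\e=0\ \text{ for }x\in\partial\Omega,\qquad
 \partial_{\nu_\theta}n_\e=0\ \text{ for }\theta=\pm A,
\end{aligned}
\right.
\end{equation}
where $\partial_{\nu_x}$ and $\partial_{\nu_\theta}$ are outward derivatives and
\[
Lf(x)=\int_\Omega\,[f(x)-f(y)]\,K(x-y)\,dy .
\]
Here $R$ is the growth rate, $\rho_\e$ accounts for competition, and $\e$ measures
the size of the mutations. Individuals diffuse inside each patch, and the jumps
described by $L$ connect the patches to one another.

The question is which traits survive as $\e\to0$. It was answered by L\'eculier and
Mirrahimi in the main theorem of \cite{LM}, from which they derive criteria for
monomorphism and polymorphism. Our purpose is to prove that theorem, under the same
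assumptions, by simpler means.

\subsection{The state of the art}

The Hamilton-Jacobi approach to selection-mutation models goes back to Diekmann,
Jabin, Mischler and Perthame \cite{DJMP} and to Barles and Perthame \cite{BP}.
Steady states with a spatial structure were treated by Mirrahimi \cite{M} for
discrete patches, and by Perthame and Souganidis \cite{PS} and Lam and Lou
\cite{LL} for a trait acting on the diffusion rate. The method of \cite{PS}
combines Bernstein estimates with the perturbed test functions of Evans
\cite{Evans}. Lam and Lou observed that, when dispersion is local, the gradient
bounds also follow from the classical Harnack inequality after rescaling the trait.

The only proof that we know for \eqref{E} is that of \cite{LM} (we refer throughout
to the arXiv version). It has four parts.
\begin{enumerate}
\item A Harnack inequality is derived from the local maximum principle and the weak
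Harnack inequality for non-divergence equations, and from an estimate of Krylov
(see \cite{BS}).
\item Lipschitz bounds on $\e\ln n_\e$ are obtained by a nonlocal Bernstein
argument.
\item The limit is identified with perturbed test functions.
\item The lower bound on $\rho_\e$ comes from an eigenvalue problem in
$(x,\theta)$, whose asymptotic analysis repeats the previous steps.
\end{enumerate}
Below, the first part is replaced by two elementary comparisons, the second and the
third by computations on functions of $\theta$ alone, and the fourth is no longer
needed.

Several ingredients are borrowed. Lemma \ref{lem:rho} is proved as in \cite{LM,PS},
and the argument for the support of the limit measure is the usual one. The proof
of the Harnack inequality in \cite{LM} already uses a differential inequality for
$\int_\Omega n_\e\,dx$, and bounds the jump term from below by this integral. Our
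contribution at this point is to use the integral itself as a barrier. A bound on
the logarithmic derivative of a total mass also appears, for nonlocal systems, in
the work of Chen and Wu \cite{CW}. Adding a variable to absorb a zeroth order term
is a classical device, and so is integrating against a positive eigenfunction (see
Kaplan \cite{Kaplan}). The vanishing viscosity argument is that of Crandall and
Lions \cite{CL}, and of Lions \cite{Lions} for the Neumann condition.

\subsection{The assumptions and the notations}\label{sec:assumptions}

We keep the hypotheses of \cite{LM}. The habitat, the growth rate and the kernel
satisfy
\begin{gather}
\Omega=\bigcup_{i=1}^m\,]a_i,b_i[,\qquad a_1<b_1<a_2<\dots<a_m<b_m,
   \label{H1}\tag{H1}\\
R\in C^1(\Ob\times[-A,A]),\qquad \|R\|_{W^{1,\infty}}<C_R,
   \label{H2}\tag{H2}\\
K\in C^1,\qquad K(z)=K(-z),\qquad 0<c_K<K<C_K,\qquad |K'|<C_K,
   \label{H3}\tag{H3}
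\end{gather}
where \eqref{H3} is understood on the set of differences $z=x-y$ of points of
$\Omega$. Since $K$ is even, all $f,g\in C^2(\Ob)$ with vanishing derivative on
$\partial\Omega$ satisfy
\begin{equation}\label{sym}
\int_\Omega(-f''+Lf)\,g\,dx=\int_\Omega f\,(-g''+Lg)\,dx .
\end{equation}

For $\theta\in[-A,A]$ and $\rho\in C(\Ob)$, we denote by $\lambda(\theta,\rho)$ and
$\psi\in C^2(\Ob)$ the principal eigenvalue and a principal eigenfunction of
\begin{equation}\label{EV}
\left\lbrace
\begin{aligned}
&-\psi''+L\psi-[R(\cdot,\theta)-\rho]\,\psi=\lambda(\theta,\rho)\,\psi
   &&\text{in }\Omega,\\
&\psi'=0\ \text{ on }\partial\Omega,\qquad \psi>0\ \text{ in }\Ob .
\end{aligned}
\right.
\end{equation}
Appendix A recalls why they exist and why
\begin{equation}\label{lip}
|\lambda(\theta,\rho)-\lambda(\theta',\widetilde\rho\,)|
\le C_R|\theta-\theta'|+\|\rho-\widetilde\rho\,\|_\infty .
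\end{equation}
The last hypothesis says that some trait is viable without competition:
\begin{equation}\label{H4}\tag{H4}
\exists\,\theta_0\in\,]-A,A[,\qquad
\lambda(\theta_0,0)=\min_\theta\lambda(\theta,0)<0 .
\end{equation}

\textbf{Solutions and reflections.}
Throughout, $n_\e$ is an arbitrary positive bounded solution of \eqref{E}. For each
$i$, even reflections across the sides extend $n_\e$ from the rectangle
$[a_i,b_i]\times[-A,A]$ to a doubly periodic function on $\R^2$. This extension is
of class $C^2$, even if $n_\e$ is only assumed to be a weak solution. Indeed, set
\[
\Delta_\e=\partial_{xx}+\e^2\partial_{\theta\theta}.
\]
By the Neumann conditions, $\Delta_\e n_\e$ is bounded on $\R^2$, so that $n_\e$ is
$C^1$. Then \eqref{E} shows that $\Delta_\e n_\e$ is Lipschitz continuous, so that
$n_\e$ is $C^2$. This is the interior regularity of Poisson's equation \cite{GT},
which we use only for fixed $\e$.

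\textbf{Viscosity solutions.}
A function $u\in C([-A,A])$ is a viscosity subsolution of $-|u'|^2=-\lambda(\theta)$
with Neumann conditions if, whenever $\phi\in C^2([-A,A])$ and $u-\phi$ has a local
maximum at $\tb$,
\[
|\phi'(\tb)|^2\ge\lambda(\tb),\qquad\text{or else}\qquad
\tb=\pm A\ \text{ and }\ \partial_{\nu_\theta}\phi(\tb)\le0 .
\]
Supersolutions are defined with local minima and both inequalities reversed. A
solution is a subsolution and a supersolution.

We will use the following consequence of Taylor's formula: if a $C^2$ function on a
closed interval has a local maximum at a point where its derivative vanishes, then
its second derivative is nonpositive there, even if the point is an endpoint. The
letters $c,C$ denote positive constants that depend only on $\Omega,A,R,K$.

\subsection{The results and the strategy}

We set $u_\e=\e\ln n_\e$. The following statement is Theorem 2 of \cite{LM}.

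\begin{theorem}\label{main}
Assume \eqref{H1}--\eqref{H4}. From any sequence of positive bounded solutions
$n_\e$ of \eqref{E} with $\e\to0$, one can extract a subsequence along which the
following hold.
\begin{enumerate}
\item $\rho_\e$ converges in $C^1(\Ob)$ to a function $\rho$ with
$0<c\le\rho\le C$.
\item $u_\e$ converges uniformly on $\Ob\times[-A,A]$ to a Lipschitz function $u$
of $\theta$ alone, which solves in the viscosity sense
\begin{equation}\label{HJ}
\left\lbrace
\begin{aligned}
&-|\partial_\theta u|^2=-\lambda(\theta,\rho)\quad\text{in }]-A,A[,\\
&\partial_{\nu_\theta}u(\pm A)=0,\qquad \max u=0 .
\end{aligned}
\right.
\end{equation}
\item $n_\e$ converges in the sense of measures to a measure $n$ on
$\Omega\times[-A,A]$, and
\begin{equation}\label{inclusion}
\operatorname{supp}n\subset\Omega\times\{u(\theta)=0\}
\subset\Omega\times\{\lambda(\theta,\rho)=0\}.
\end{equation}
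\end{enumerate}
\end{theorem}

The existence of solutions for small $\e$ is a separate result
\cite[Theorem 1]{LM}. We use neither this nor any other result of \cite{LM}.

The central object is the total mass carried by the trait $\theta$,
\[
M_\e(\theta)=\int_\Omega n_\e(x,\theta)\,dx ,
\]
and all the estimates that we need are gathered in the next statement.

\begin{theorem}\label{reg}
Assume \eqref{H1}--\eqref{H3} and set $\beta=(2C_R+C_K|\Omega|)^{1/2}$. For every
$\e>0$, the following hold.
\begin{enumerate}
\item $\mathrm{[Bounds\ on\ \rho_\e]}$\quad $0\le\rho_\e\le C_R$ and
$\|\rho_\e\|_{C^2(\Ob)}\le C$.
\item $\mathrm{[Lipschitz\ bound]}$\quad $M_\e>0$ and $|(\e\ln M_\e)'|\le\beta$ on
$[-A,A]$.
\item $\mathrm{[Harnack\ inequality]}$\quad On $\Ob\times[-A,A]$,
\begin{equation}\label{Harnack}
c\,M_\e(\theta)\le n_\e(x,\theta)\le C\,M_\e(\theta).
\end{equation}
\end{enumerate}
\end{theorem}

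By \eqref{Harnack}, the function $u_\e$ has the same limit as
$\e\ln\int_\Omega n_\e\psi\,dx$ for \emph{any} fixed positive weight $\psi$. To
check \eqref{HJ} at a trait $\tb$, we choose for $\psi$ the eigenfunction associated
with $(\tb,\rho)$. Thanks to \eqref{sym}, the local and the nonlocal dispersion then
disappear together, and a scalar viscous Hamilton-Jacobi equation remains. The
weight depends neither on $\theta$ nor on $\e$, so we need no regularity of
eigenfunctions with respect to parameters. Finally, we prove the lower bound on
$\rho$ last. The limit equation forces $\lambda(\cdot,\rho)\ge0$, and by \eqref{H4}
this is impossible if $\rho$ is small.

\subsection{Outline of the paper}

Theorem \ref{reg} is proved in Section \ref{sec:reg} and Theorem \ref{main} in
Section \ref{sec:conv}. Appendix A contains the standard facts about \eqref{EV}.

\section{Regularity results}\label{sec:reg}

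The three lemmas of this section prove the three items of Theorem \ref{reg}.

\subsection{The bounds on \texorpdfstring{$\rho_\e$}{rho}}

\begin{lemma}\label{lem:rho}
We have $0\le\rho_\e\le C_R$ and $\|\rho_\e\|_{C^2(\Ob)}\le C$.
\end{lemma}

\begin{proof}
Integration of \eqref{E} in $\theta$ gives
\[
-\rho_\e''+L\rho_\e=\int_{-A}^A R\,n_\e\,d\theta-\rho_\e^2\quad\text{in }\Ob,
\qquad \rho_\e'=0\quad\text{on }\partial\Omega .
\]
At a maximum point of $\rho_\e$ the left-hand side is nonnegative, hence
$\rho_\e^2\le C_R\rho_\e$ there. Thus $\rho_\e\le C_R$. The equation now bounds
$\rho_\e''$, and this bounds $\rho_\e'$ because $\rho_\e'(a_i)=0$.
\end{proof}

\subsection{A Lipschitz estimate}

\begin{lemma}\label{lem:M}
We have $|\e^2M_\e''|\le\beta^2M_\e$ and $|\e M_\e'|\le\beta M_\e$. In particular,
$M_\e>0$ and
\begin{equation}\label{slow}
M_\e(\theta)\le e^{\beta|\theta-\theta'|/\e}M_\e(\theta')
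\qquad\text{for all }\theta,\theta'\in[-A,A].
\end{equation}
\end{lemma}

\begin{proof}
We integrate \eqref{E} in $x$. By \eqref{sym} with $g=1$,
\[
\e^2M_\e''=\int_\Omega(\rho_\e-R)\,n_\e\,dx,\qquad M_\e'(\pm A)=0,
\]
and the first bound follows from Lemma \ref{lem:rho}. Consequently,
\[
\Big(e^{\beta\theta/\e}\,(\e M_\e'-\beta M_\e)\Big)'
=\e^{-1}e^{\beta\theta/\e}\,(\e^2M_\e''-\beta^2M_\e)\le0 .
\]
Since $\e M_\e'-\beta M_\e\le0$ at $-A$, the same is true on $[-A,A]$. Changing
$\theta$ into $-\theta$ gives $-\e M_\e'\le\beta M_\e$. Gronwall's lemma yields
\eqref{slow}, and $M_\e>0$ follows because $M_\e\not\equiv0$.
\end{proof}

\subsection{A Harnack inequality}

\begin{lemma}\label{lem:Harnack}
Inequality \eqref{Harnack} holds.
\end{lemma}

\begin{proof}
We write \eqref{E} as
\[
-\Delta_\e n_\e=\Big(R-\rho_\e-\int_\Omega K(x-y)\,dy\Big)\,n_\e
+\int_\Omega K(x-y)\,n_\e(y,\theta)\,dy .
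\]
The factor in parentheses is at most $\beta^2$ in absolute value. Using \eqref{H3}
and Lemma \ref{lem:M}, we obtain
\begin{equation}\label{two}
c_KM_\e-\beta^2n_\e\le-\Delta_\e n_\e\le C_KM_\e+\beta^2n_\e,
\qquad |\Delta_\e M_\e|\le\beta^2M_\e .
\end{equation}
Fix a patch $]a_i,b_i[$ and extend $n_\e$ and $M_\e$ from $[a_i,b_i]\times[-A,A]$
by even reflections. The extensions are $C^2$ and periodic, and they satisfy
\eqref{slow} and \eqref{two} on the whole plane.

\medskip
\textbf{The lower bound.}
Let $\delta=c_K/(2\beta^2)$ and $v=n_\e-\delta M_\e$. By \eqref{two},
\[
-\Delta_\e v+\beta^2v\ge(c_K-2\delta\beta^2)\,M_\e=0 .
\]
The periodic function $v$ attains its minimum, and there
$\beta^2v\ge\Delta_\e v\ge0$. Hence $n_\e\ge\delta M_\e$.

\medskip
\textbf{The upper bound.}
Let $w=n_\e+M_\e$ and $\gamma=(\beta^2+C_K)^{1/2}$. By \eqref{two},
$-\Delta_\e w\le\gamma^2w$. Therefore, for any
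$(x_1,\theta_1)\in[a_i,b_i]\times[-A,A]$, the nonnegative function
\[
h(x,s,t)=e^{\gamma t}\,w(x,\theta_1+\e s)
\]
is subharmonic in $\R^3$. Its value at $(x_1,0,0)$ is thus at most its mean on the
ball with that center and radius $\ell=b_i-a_i$ \cite[Theorem 2.1]{GT}. The interval
$[x_1-\ell,x_1+\ell]$ is one period in $x$, and the integral of $w(\cdot,\theta)$
over it is at most $2(1+\ell)M_\e(\theta)$. Enclosing the ball in a cube and using
\eqref{slow}, we find
\begin{align*}
n_\e(x_1,\theta_1)\le h(x_1,0,0)
&\le C\int_{-\ell}^{\ell}\int_{x_1-\ell}^{x_1+\ell}w(x,\theta_1+\e s)\,dx\,ds\\
&\le C\int_{-\ell}^{\ell}M_\e(\theta_1+\e s)\,ds\le C\,M_\e(\theta_1).\qedhere
\end{align*}
\end{proof}

\begin{remark}
We will not need the Harnack and Lipschitz estimates of \cite[Theorem 3]{LM}, but
they follow at once. By \eqref{Harnack} and \eqref{slow},
$\sup_{\Omega\times I}n_\e\le C\inf_{\Omega\times I}n_\e$ for every interval $I$ of
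length $\e$. Moreover, by \eqref{two}, the function
$(x,s)\mapsto n_\e(x,\theta_1+\e s)$ and its Laplacian are bounded by
$Cn_\e(x_1,\theta_1)$ on the unit disc centered at $(x_1,0)$. The interior gradient
estimate for Poisson's equation \cite[Theorem 3.9]{GT} then gives
$|\partial_xu_\e|\le C\e$ and $|\partial_\theta u_\e|\le C$.
\end{remark}

\section{Convergence to the Hamilton-Jacobi equation}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{(i) Compactness.}
Let $m_\e=\max_\theta\,\e\ln M_\e(\theta)$. By Theorem \ref{reg} and the
Arzel\`a-Ascoli theorem, along a subsequence,
\[
\rho_\e\to\rho\ \text{ in }C^1(\Ob),\qquad
\e\ln M_\e-m_\e\to u\ \text{ uniformly on }[-A,A],
\]
where $0\le\rho\le C_R$, the function $u$ is $\beta$-Lipschitz, and $\max u=0$. We
will see in step (iv) that $m_\e\to0$.

\medskip
\textbf{(ii) The equation and the boundary conditions.}
Fix $\tb\in[-A,A]$, and let $\psi$ be the eigenfunction in \eqref{EV} associated
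with $(\tb,\rho)$. We define
\[
P_\e(\theta)=\int_\Omega n_\e(x,\theta)\,\psi(x)\,dx,\qquad
V_\e=\e\ln P_\e-m_\e .
\]
Since $(\min\psi)M_\e\le P_\e\le(\max\psi)M_\e$, the functions $V_\e$ converge
uniformly to $u$. Multiplying \eqref{E} by $\psi$ and using \eqref{sym} and
\eqref{EV}, we get
\[
\e^2P_\e''(\theta)=\int_\Omega\Big[\lambda(\tb,\rho)+R(x,\tb)-R(x,\theta)
+\rho_\e(x)-\rho(x)\Big]\,n_\e(x,\theta)\,\psi(x)\,dx .
\]
Now $\e^2P_\e''/P_\e=\e V_\e''+|V_\e'|^2$, and $n_\e\psi/P_\e$ is a probability
density in $x$. It follows that, on $[-A,A]$,
\begin{equation}\label{key}
\Big|\,\e V_\e''+|V_\e'|^2-\lambda(\tb,\rho)\Big|
\le C_R|\theta-\tb|+\|\rho_\e-\rho\|_\infty,\qquad V_\e'(\pm A)=0 .
\end{equation}
From \eqref{key} we deduce the following two properties, for every
$\phi\in C^2([-A,A])$.
\begin{itemize}
\item[(a)] Suppose that $u-\phi$ has a local maximum at $\tb$ and, if $\tb=\pm A$,
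that $\partial_{\nu_\theta}\phi(\tb)\ge0$. Then
$|\phi'(\tb)|^2\ge\lambda(\tb,\rho)$.
\item[(b)] Suppose that $u-\phi$ has a local minimum at $\tb$ and, if $\tb=\pm A$,
that $\partial_{\nu_\theta}\phi(\tb)\le0$. Then
$|\phi'(\tb)|^2\le\lambda(\tb,\rho)$.
\end{itemize}
To prove (a), we add $(\theta-\tb)^2$ to $\phi$, which makes the maximum strict.
Then $V_\e-\phi$ has local maximum points $\theta_\e\to\tb$. If $\e$ is small and
$\theta_\e$ is an endpoint of $[-A,A]$, then $\theta_\e=\tb$ and
\[
0\le\partial_{\nu_\theta}(V_\e-\phi)(\theta_\e)=-\partial_{\nu_\theta}\phi(\tb)\le0 .
\]
So in all cases $V_\e'=\phi'$ at $\theta_\e$, and hence $V_\e''\le\phi''$ at
$\theta_\e$. By \eqref{key},
\[
\e\phi''(\theta_\e)+|\phi'(\theta_\e)|^2
\ge\lambda(\tb,\rho)-C_R|\theta_\e-\tb|-\|\rho_\e-\rho\|_\infty ,
\]
and (a) follows as $\e\to0$. For (b), we subtract $(\theta-\tb)^2$ from $\phi$ and
argue in the same way at local minimum points, where $V_\e'=\phi'$ and
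$V_\e''\ge\phi''$. Since $\tb$ is arbitrary, (a) and (b) show that $u$ is a
viscosity solution of \eqref{HJ}.

\medskip
\textbf{(iii) The sign of $\lambda$.}
We claim that
\begin{equation}\label{sign}
\lambda(\cdot,\rho)\ge0\ \text{ on }[-A,A],\qquad
\lambda(\cdot,\rho)=0\ \text{ on }\{u=0\}.
\end{equation}
Let $\theta_*\in\,]-A,A[$. As $j\to\infty$, the minimum points $\theta_j$ of
$u(\theta)+j(\theta-\theta_*)^2$ tend to $\theta_*$. For large $j$ they are
interior, and (b) gives $\lambda(\theta_j,\rho)\ge0$. The first assertion follows
from the continuity \eqref{lip}. If $u(\tb)=0$, then $\tb$ is a maximum point of
$u$, and (a) with $\phi=0$ gives $\lambda(\tb,\rho)\le0$. This applies also when
$\tb=\pm A$, and it proves the second assertion.

\medskip
\textbf{(iv) The lower bound on $\rho$ and the convergence of $u_\e$.}
By \eqref{lip}, \eqref{sign} and \eqref{H4},
\[
\max\rho\ge\lambda(\theta_0,\rho)-\lambda(\theta_0,0)\ge-\lambda(\theta_0,0)>0 .
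\]
Integrating \eqref{Harnack} in $\theta$ gives $\min\rho_\e\ge c\max\rho_\e$. Hence
$\min\rho\ge c\,|\lambda(\theta_0,0)|$, which completes the proof of item
\textit{1}.

For $\e\le A$, we apply \eqref{slow} on an interval of length $\e$ that contains a
maximum point of $M_\e$, and we obtain
\[
\e\,e^{-\beta}\,e^{m_\e/\e}\le\int_{-A}^AM_\e\,d\theta\le2A\,e^{m_\e/\e}.
\]
The middle term equals $\int_\Omega\rho_\e\,dx$, which has a positive limit. Thus
$m_\e\to0$. Since $|u_\e-\e\ln M_\e|\le C\e$ by \eqref{Harnack}, we conclude that
$u_\e\to u$ uniformly on $\Ob\times[-A,A]$. Together with step (ii), this proves
item \textit{2}.

\medskip
\textbf{(v) The limit measure.}
The functions $n_\e$ are bounded in $L^1$, so a further subsequence converges
weakly-$*$ to a measure $n$ on $\Ob\times[-A,A]$. Its marginal in $x$ is
$\rho\,dx$, so it gives no mass to $\partial\Omega\times[-A,A]$. If $u(\tb)<0$, then
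for some neighborhood $J$ of $\tb$ and all small $\e$ we have
$n_\e\le e^{u(\tb)/(2\e)}$ on $\Ob\times J$. This bound tends to $0$, which gives
the first inclusion in \eqref{inclusion}. The second one is contained in
\eqref{sign}, and item \textit{3} is proved.
\end{proof}

\section*{Appendix A- The principal eigenvalue}
\addcontentsline{toc}{section}{Appendix A- The principal eigenvalue}

\begin{proposition}
Assume \eqref{H1}--\eqref{H3}. For $\theta\in[-A,A]$ and $\rho\in C(\Ob)$, there is
exactly one number $\lambda(\theta,\rho)$ for which \eqref{EV} has a solution
$\psi\in C^2(\Ob)$. It satisfies \eqref{lip}.
\end{proposition}

\begin{proof}
Let $\lambda(\theta,\rho)$ be the infimum of
\[
\int_\Omega|f'|^2dx+\frac12\iint_{\Omega\times\Omega}[f(x)-f(y)]^2K(x-y)\,dx\,dy
-\int_\Omega[R(x,\theta)-\rho(x)]\,f^2dx
\]
over all $f\in H^1(\Omega)$ with $\|f\|_{L^2}=1$. Estimate \eqref{lip} is immediate
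from this formula. The infimum is attained, because $H^1(\Omega)$ embeds compactly
in $C(\Ob)$. Replacing $f$ by $|f|$ does not increase the functional, so there is a
minimizer $\psi\ge0$. By the Euler-Lagrange equation, $\psi$ belongs to $C^2(\Ob)$
and satisfies the equation and the boundary condition in \eqref{EV}.

If $\psi(x_0)=0$ for some $x_0\in\Ob$, then $x_0$ is a minimum point with
$\psi'(x_0)=0$, so that $\psi''(x_0)\ge0$. But the equation gives
$\psi''(x_0)=-\int_\Omega K(x_0-y)\psi(y)\,dy<0$. Hence $\psi>0$ in $\Ob$. Finally,
by \eqref{sym}, eigenfunctions with distinct eigenvalues are orthogonal, so no other
eigenvalue has a positive eigenfunction.
\end{proof}

\end{document}
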